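# A Short Proof that Minimum Star Partitions Can Be Found in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Blikstad, Nusser and Zhang proved that a simple polygon with $n$ corners can be partitioned into a minimum number of star-shaped polygons using $O(n^{105})$ arithmetic operations, with Steiner points whose bit length is linear in that of the input. We give a much shorter, self-contained proof, which also lowers the exponent to $81$. We replace star partitions by subdivisions into convex cells that each contain a star center, and we modify these by clearing and refilling funnels. One exchange argument locates the star centers, and one recurrence finds the partition.

## 1 Introduction

A polygon $Q$ is *star-shaped* if it has a *star center*, a point $A$ such that $AB\subseteq Q$ for every $B\in Q$. A *star partition* of a simple polygon $P$ divides it into star-shaped simple polygons with disjoint interiors, called *pieces*. Corners of pieces that are not corners of $P$ are *Steiner points*.

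In 1981, Avis and Toussaint [2] asked for an algorithm that finds a star partition with the fewest pieces. Abrahamsen, Blikstad, Nusser and Zhang [1] found one that uses $O(n^{105})$ arithmetic operations. We reprove their theorem with a smaller exponent.

**Theorem 1.1.** *A minimum star partition of a simple polygon $P$ with $n$ corners can be computed with $O(n^{81})$ arithmetic operations. Each Steiner point of the output has $O(K)$ bits, where $K$ is the total number of bits of the corners of $P$.*

Coordinates are rational, and we do not assume general position. The output pieces are simple polygons, and their number is minimum even if weakly simple pieces are allowed.

**Related work.** Keil [5] solved the problem without Steiner points. Chazelle and Dobkin [3] solved the corresponding problem for convex pieces with Steiner points. Our sliding of segments until only T- and Y-shaped vertices remain is in the spirit of their reduction to Y-patterns.

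The closest work is [1], which contains the only earlier proof that we know of. We use none of its results, but we take several ideas from it:

- tripods and their pseudo-triangles;
- the greedy choice and the recursion over diagonals;
- moving a center to an extreme position;
- trimming pieces and prolonging their boundaries;
- the redundancy of a piece that cannot reach a corner.

Our recurrence extends the classical one for triangulations [6]. Mulzer and Rote [8] explain why that recurrence needs only orientation tests, and we use their argument. Da Fonseca [4] uses a related dynamic program for triangle partitions, with Steiner points attached to corners.

**Challenges.** A star center may have to depend on $\Omega(n)$ corners through iterated intersections of lines [1], so the natural candidates are too many to list. Even when the centers are known, the other Steiner points must still be found.

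### 1.1 Technical Overview

**Nets.** We subdivide $P$ into convex cells, each containing a center, using segments that start at corners or centers. We do not assign cells to centers. To validate a modification, we therefore only check that no angle exceeds $\pi$ and that each cell still contains a center.

**Star centers.** A center can be moved slightly unless a straight angle at a corner prevents it. We minimize the number of such angles. Each remaining one comes from a line through two corners or from a tripod. In the latter case, the subpolygons behind two diagonals must already be solved as favorably as possible. So each end of a diagonal contributes just one line, and $O(n^6)$ candidate centers suffice. This argument replaces the tripod trees, fake tripods, construction process and greedy-constructable partitions of [1].

**Steiner points and algorithm.** Three local moves put every remaining vertex on two lines spanned by corners and centers. They replace the analysis of area maximum partitions. A single recurrence without visibility tests then finds an optimal solution.

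### 1.2 Open Problems & Discussion

Our estimates are generous, but we see no way to make the method practical. It would be interesting to compute the line of a diagonal directly, without listing all candidate centers.

### 1.3 Organization

Section 2 introduces nets and the operations on them. Section 3 locates the star centers, and Section 4 the other Steiner points. Section 5 gives the algorithm. A compactness argument is deferred to Appendix A.

## 2 Preliminaries

Throughout, $R$ is a simple polygon whose corners are corners of $P$. Angles equal to $\pi$ are allowed and are called *straight*. Angles are measured inside $R$, and the interior of a segment means its relative interior.

### 2.1 Definitions

**Tilings.** Let $\mathcal A\subset R$ be a finite set of *centers*. A *tiling* for $\mathcal A$ is a partition of $R$ into finitely many closed convex polygons of positive area, called *cells*, each containing a center. If a tiling exists, $\mathcal A$ is *feasible*. A feasible set of minimum size is *optimal*. Triangulating $R$ shows that this size is at most $n$.

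**Lemma 2.1.** *A partition of $R$ into $k$ star-shaped, possibly weakly simple, pieces gives a tiling with at most $k$ centers. A tiling with $k$ centers gives a star partition with $k$ simple pieces.*

*Proof.* For the first statement, cut each piece into triangles by the rays from its center through its corners, and discard degenerate triangles.

For the second, split each cell by the Voronoi diagram of the centers that it contains. Let $Q_A$ be the union of the parts belonging to $A$. These parts are convex and contain $A$, and together they cover a neighborhood of $A$ in $R$. Hence $Q_A$ is a fan of triangles whose angles at $A$ fill the whole angle of $R$ at $A$. Such a fan is a simple polygon with star center $A$. ∎

An *anchor* is a corner of $R$ or a center. A *wall* of a tiling is a segment in $R$ that meets the interior of no cell.

**Nets.** A *net* for $\mathcal A$ is a finite set of segments in $R$, called *cuts*, with the following properties.

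- **(N1)** The cuts cover $\partial R$. Their interiors are disjoint and contain no anchor. Each cut has an anchor as an endpoint.
- **(N2)** The cuts divide $R$ into convex regions, that is, no angle between consecutive cuts exceeds $\pi$. The closure of each region contains a center.

A cut between two anchors is a *link*. Any other cut runs from an anchor, its *source*, to its *tip*. A tip in the interior of another cut is a *T-point*, and that cut is its *host*. Any other tip is a *junction*.

By (N2) and Carathéodory's theorem, a junction has two opposite cuts or a *Y*: three cuts that divide the full angle into three angles less than $\pi$. If there is no Y, we merge two opposite cuts into a link. We may thus assume that every junction has a Y. It follows that a side of a cell with no anchor in its interior lies in a single cut.

A cut is *pinned* if its line contains two anchors, and *free* otherwise. A net is *radial* if the source of every free cut is a center.

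**Lemma 2.2.** *Let $W$ be a set of non-crossing walls between anchors in a tiling for $\mathcal A$. There is a radial net for $\mathcal A$ in which each member of $W$ is a union of links.*

*Proof.* Add the edges of $R$ to $W$. Triangulate each cell from one of its centers. Each triangle then has two *spokes* from that center and a *far side*. Subdivide by further spokes until no far side has a triangle vertex or an anchor in its interior. Every far side now lies in a member of $W$, lies in a spoke, or is the far side $xx'$ of two triangles $Axx'$ and $A'xx'$.

Delete each common far side that does not lie in a member of $W$. The resulting quadrilateral $AxA'x'$ has at most one angle exceeding $\pi$, say at $x$. If it has one, prolong the spoke $Ax$ until it meets $A'x'$. This leaves two triangles, containing $A$ and $A'$ respectively.

The spokes and $W$ now define a tiling. No two of them cross, since a segment crossing one of them would enter a triangle or quadrilateral that it does not belong to. Split them at all anchors, and replace overlapping parts by their union. The result is a radial net. ∎

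### 2.2 Clearing and Filling Funnels

Let $T=axb$ be a non-degenerate triangle. Let $H$ be the convex hull of $a$, $b$ and finitely many points of $T\setminus(ax\cup xb)$. The open set $\Phi=\operatorname{int}T\setminus H$ is a *funnel* with *apex* $x$. It is bounded by its *legs* $ax$ and $xb$, and by a convex *chain* $\gamma\subseteq H$ from $a$ to $b$. Often $H=\gamma=ab$, and we then speak of the funnel $axb$.

A funnel that meets $R$ is *empty* in a net if:

- $T\setminus H$ contains no anchor;
- each leg lies in a cut, and its end $a$ or $b$ is an anchor or an interior point of that cut;
- no cut that meets $\Phi$ has $x$ in its interior.

A *net with gap* $\Phi$ is a set of cuts that satisfies (N1) and covers the legs, such that no cut or anchor meets $\Phi$, and the cuts and $\gamma$ divide $R\setminus\Phi$ into convex cells that each contain a center.

**Lemma 2.3 (Clearing).** *Let $\Phi$ be an empty funnel.*

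(a) *Let $\sigma$ be a cut directed away from an anchor, or a segment directed from a center in a cell to an interior point of that cell. If $\sigma$ contains a point $q\in\Phi$, then it meets $H$ before $q$ and stays in $T\setminus H$ after $q$.*

(b) *Deleting the parts of cuts inside $\Phi$ gives a net with gap $\Phi$. All links survive, and each new cell contains all centers of the old cell in which it lies.*

*Proof.* (a) The segment $\sigma$ starts outside $T\setminus H$. It crosses no cut and does not pass through $x$, so it can enter or leave $T$ only through $ab\subseteq H$. Hence it meets $H$ before $q$. By convexity, it cannot meet $H$ again after $q$.

(b) By (a), links avoid $\Phi$, so $\Phi\subset R$. Other cuts lose only a final portion. Angles outside $\Phi$ are at most subdivided by $\gamma$, and $\gamma$ has angles at most $\pi$ on the side away from $\Phi$. So the new cells are convex.

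Let $q$ be a generic point of a new cell, and let $A$ be a center of the old cell. By (a), $Aq$ avoids $\Phi$. Since $q$ is generic, it meets $\gamma$ at most in $A$. Thus $A$ belongs to the new cell. ∎

If $H=ab$ contains an anchor, then after clearing we can *draw* $ab$. This means adding it, split at its anchors, in place of any cuts contained in it. Property (N1) is preserved.

**Lemma 2.4 (Filling).** *Consider a net with gap $\Phi$ in which no cut runs along $\gamma$. Suppose that each end of $\gamma$ is a center or has no angle exceeding $\pi$ between consecutive cuts. Then a net can be obtained by prolonging cuts and adding cuts from anchors on $\gamma$. Cuts are added at an end of $\gamma$ only to split an angle exceeding $\pi$, and those cuts are pinned.*

*Proof.* Consider in turn each point $p\ne a,b$ of $\gamma$ at which a cut ends. Prolong one such cut beyond $p$, as a new cut if $p$ is an anchor. The prolongation enters $\Phi$, and by convexity it never returns to $H$. Stop it at the first leg or earlier prolongation that it meets.

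By induction on these steps, every region into which $\Phi$ is divided borders a portion of $\gamma$ of positive length. When we forget $\gamma$, every region therefore contains an old cell, and hence a center. No angle exceeds $\pi$ at the points $p$, at the new tips, or at $x$.

A larger angle can thus remain only at an end of $\gamma$ that is a center. Split it by cuts from that center along lines through corners of $R$, each stopped at the first cut or anchor that it meets. Two different lines suffice. Every region so created contains that center. ∎

At every tip, choose a *support*: the host for a T-point, and a Y for a junction. A cut is *spare* if it is not in the support of its tip. Deleting a spare cut leaves no angle exceeding $\pi$ at that tip.

**Lemma 2.5 (Turning).** *Let $ax$ be a spare cut with source $a$. On either side of it, take the next supporting cut around $x$. Let $y$ be an interior point or an anchor of that cut, on that side, such that all anchors in the triangle $axy$ lie on $ay$. Suppose that $a$ is a center, or that replacing $ax$ by $ay$ leaves no angle exceeding $\pi$ at $a$.*

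*Then there is a net in which $ay$ is drawn instead of $ax$. All links survive. Other cuts are only shortened, deleted or prolonged, except that pinned cuts are added at $a$ if an angle there exceeds $\pi$.*

*Proof.* Clear the funnel $axy$, draw $ay$, and delete $ax$. The same triangle is now a gap with apex $y$ and chain $ax$. Fill it. ∎

### 2.3 Pockets and Extreme Solutions

Fix a *root edge* of $P$. The *pocket* of a diagonal is the subpolygon on the side that does not contain the root edge, and the diagonal is its *base*. We also regard $P$ as a pocket whose base is the root edge.

Let $R$ be a pocket with base $DE$, where the end $D$ is distinguished. The *opening* $\omega(\mathcal A)$ of a feasible set is the least angle $\angle EDB$ over all centers $B$ such that $DB$ is a wall in some tiling for $\mathcal A$. The angle is $0$ if $B=D$. We set $\omega(\mathcal A)=\pi$ if no such angle is below $\pi$, and also whenever the angle of $R$ at $E$ is at least $\pi$.

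When the angle at $E$ is less than $\pi$, the following facts hold.

- **(O1)** If a tiling has a wall from $D$ at an angle $\beta\in(0,\pi)$ to the base, then $\omega(\mathcal A)\le\beta$. Indeed, the cell along the base at $D$ lies within this angle, and we can split it along the line from $D$ to one of its centers.
- **(O2)** We have $\omega(\mathcal A)=0$ exactly when a center lies on the base. If $0<\omega(\mathcal A)<\pi$, then Lemma 2.2 gives a net with a link from $D$ at angle $\omega(\mathcal A)$.

We call the center or link in (O2) a *witness*. Any net that retains the witness has opening at most $\omega(\mathcal A)$. When the opening is $\pi$, no witness is needed.

**Lemma 2.6.** *If optimal sets $\mathcal A_j$ converge to $\mathcal A$ as tuples of points, then $\mathcal A$ is optimal and $\omega(\mathcal A)\le\liminf\omega(\mathcal A_j)$.*

The proof is in Appendix A and does not use Section 3. By the lemma, the opening attains a minimum $\alpha(D,E)$ over optimal sets. Let $\rho(D,E)$ be the line through $D$ at this angle to the base.

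## 3 Tripods and the Positions of Star Centers

Let $\mathcal L_m$ consist of all lines through two corners of $P$, together with the following lines. For distinct corners $D_1,D_2,D_3$, let $E_2$ be the first corner after $D_2$ on the shortest path in $P$ from $D_2$ to $D_3$. Define $E_3$ likewise for the path from $D_3$ to $D_1$. Suppose that $D_2E_2$ and $D_3E_3$ are diagonals whose pockets have fewer than $m$ corners, and that $\rho(D_2,E_2)$ and $\rho(D_3,E_3)$ meet in a single point $x\ne D_1$. Then we include the line $D_1x$.

Let $S_m$ be the set of points on at least two lines of $\mathcal L_m$. It contains the corners of $P$, grows with $m$, and has size $O(n^6)$.

**Theorem 3.1.** *A pocket with $m$ corners and base $DE$ has an optimal set $\mathcal A\subseteq S_m$ with $\omega(\mathcal A)=\alpha(D,E)$.*

### 3.1 Generic Nets

A net is *generic* if every T-point is the tip of exactly one cut, every junction is the tip of exactly three, and every center is an endpoint of cuts whose consecutive angles are all less than $\pi$. Note that a corner has at most one straight angle in any net.

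**Lemma 3.2.** *Every net can be made generic while keeping its links and a prescribed Y at each junction, and without creating a link, a junction, or a straight angle at a corner.*

*Proof.* First add cuts from the centers in generic directions until the condition on centers holds.

If a tip violates its condition, turn one of its spare cuts by a tiny angle, using Lemma 2.5. If that cut bounds a straight angle at its source, turn it into that angle. Its tip is separated from all others, and tips that were distinct remain distinct. So the number of pairs of cuts with a common tip decreases, and the process ends. ∎

**Lemma 3.3.** *In a generic net, let $p$ be a junction or a center that is not a corner. Move $p$ slightly, along $\partial R$ if $p\in\partial R$. Let cuts ending at T-points keep their directions and hosts, and let all other cuts follow their endpoints. If no straight angle at a corner increases, the result is a net.*

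*Proof.* Each T-point is the intersection of two non-parallel lines that move continuously. A small motion therefore preserves the plane graph, and each cell keeps its centers as vertices. Angles below $\pi$ remain below $\pi$. The only other angles are straight angles along hosts, which stay straight, and straight angles at corners. ∎

Let $A$ be a center that is not a corner. It *grazes* a corner $d$ if $Ad$ is a link that bounds a straight angle at $d$. The *blocking lines* of $A$ are the lines $Ad$ for grazed corners $d$, and the line of the edge of $R$ containing $A$, if there is one.

By Lemma 3.3, in a generic net, $A$ can move slightly in both directions along a line $\ell$ whenever it has no blocking line other than $\ell$.

### 3.2 Tripods

A junction $x$ of a generic net is a *tripod* if the sources of its cuts are corners $D_1,D_2,D_3$, and each *leg* $D_ix$ bounds a straight angle at $D_i$ on the side facing $D_{i+1}$. Indices are taken modulo $3$. Since the net is generic, no $D_i$ is a center.

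The legs divide $R$ into three *sectors*. The sector $R_i$ lies between $D_ix$ and $D_{i+1}x$, and its angle at $D_{i+1}$ is less than $\pi$. The convex hull $H_i$ of the anchors in the triangle $D_ixD_{i+1}$ defines an empty funnel $\Phi_i\subset R_i$ with chain $\gamma_i$. The tripod is *bare* if no center lies on any of its three chains.

We use a standard fact about simple polygons [7]: a path that turns only at corners, with the exterior inside the smaller angle at each turn, is the unique shortest path between its ends.

**Lemma 3.4.** *For a bare tripod and each $i$, the following hold.*

(a) *No cut runs along $\gamma_i$. This chain consists of diagonals of $R$ and is the shortest path in $P$ from $D_i$ to $D_{i+1}$.*

*Let $D_iE_i$ be its first diagonal, and let $L_i\subset R_i$ be the polygon that it cuts off.*

(b) *The cut opposite to the leg at $D_i$ lies in $L_i$, at an angle $\beta_i\in(0,\pi)$ to $D_iE_i$. The angle of $L_i$ is less than $\beta_i+\pi$ at $D_i$, and less than $\pi$ at $E_i$.*

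(c) *At both $D_i$ and $E_i$, an angle of at least $\pi$ with no link inside it separates the links in $L_i$ from the edge of $R$ that is not in $L_i$.*

*Proof.* (a) Suppose that a cut runs along an edge of $\gamma_i$, and consider an adjacent cell on the side of $\Phi_i$. This cell lies on one side of the line of that edge, and $H_i$ lies on the other. By Lemma 2.3(a), a segment from a center of the cell to one of its interior points in $\Phi_i$ meets $H_i$. It can do so only at the center, which then lies on $\gamma_i$. This contradicts bareness.

All vertices of $\gamma_i$ are corners, and edges of $R$ neither enter $\Phi_i$ nor run along $\gamma_i$. So the corners on $\gamma_i$ divide it into diagonals. At each inner corner of the chain, $\Phi_i$ occupies an angle of at least $\pi$, so the chain is a shortest path.

(b), (c) At $D_i$, the diagonal lies strictly inside the straight angle, and the angle of $R$ is less than $2\pi$. This proves all claims about $D_i$. At $E_i$, the angle required in (c) is that of $\Phi_i$ if $E_i\ne D_{i+1}$, and the straight angle at $D_{i+1}$ otherwise. It lies outside $L_i$, which leaves less than $\pi$ for $L_i$. ∎

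**Lemma 3.5 (Exchange).** *Let $R$ be a pocket with a generic net that has a bare tripod. Suppose that $L_i$ does not contain the base of $R$, so that $L_i$ is a smaller pocket with base $D_iE_i$. Then the witness of $R$, if any, does not lie in $L_i$.*

*Let $\mathcal B$ be feasible for $L_i$, with $\omega(\mathcal B)\le\beta_i$. There is a net in which $\mathcal B$ replaces the centers in $L_i$, and which retains the witness, the legs and the other two sectors. If $\omega(\mathcal B)<\beta_i$, this net has a center on $D_iE_i$ or no straight angle next to the leg at $D_i$.*

*Proof.* Let $DE$ be the base of $R$. It meets $L_i$ at most in $D_i$ and $E_i$, which are not centers. A witness link inside $L_i$ would force $D\in\{D_i,E_i\}$, and would then make an angle of at least $\pi$ with $DE$ by Lemma 3.4(c). So the witness is not in $L_i$.

Clear $\Phi_i$. As no center lies on $D_iE_i$, no cell outside $L_i$ contains a center in $L_i$. Replace the cuts in $L_i$ by those of a net for $\mathcal B$ with a witness, omitting cuts along $D_iE_i$.

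If $\omega(\mathcal B)>0$, the angle next to the leg at $D_i$ is at most $(\pi-\beta_i)+\omega(\mathcal B)\le\pi$. The angle of $R_i$ at $D_{i+1}$ is less than $\pi$. So we can fill $\Phi_i$.

If $\omega(\mathcal B)=0$, let $B$ be a center on $D_iE_i$. Unless $B=D_i$, make the triangle $D_iBx$ a cell. What remains of the gap, if anything, is a funnel with ends $B$ and $D_{i+1}$, and we fill it. ∎

### 3.3 What Can Block a Center

**Lemma 3.6.** *Let $R$ be a pocket with $m$ corners and base $DE$, and assume Theorem 3.1 for smaller pockets. Let $\mathcal A$ be optimal with opening $\alpha(D,E)$, and fix a net with a witness. Let $A\in\mathcal A$ not be a corner, and suppose that $A\notin S_m$ or that $A$ is the end of the witness link.*

*Then some optimal set $\mathcal A'\subseteq\mathcal A\cup S_m$ has a generic net with the same witness, such that either $A\notin\mathcal A'$ or every blocking line of $A$ is of one of the following types:*

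(i) *the line of an edge of $R$ containing $A$, or of a link from a grazed corner to another corner;*

(ii) *the line $D_1x$ of a bare tripod $x$, where $A$ grazes $D_1$, the polygon $L_1$ contains $A$ and the base, and $\beta_i=\alpha(D_i,E_i)$ for $i=2,3$.*

*Lines of both types belong to $\mathcal L_m$.*

*Proof.* For type (ii), $x$ is the intersection of $\rho(D_2,E_2)$ and $\rho(D_3,E_3)$. Together with Lemma 3.4(a), this gives the last statement.

Call a net *eligible* if it retains the witness and its centers form an optimal subset of $\mathcal A\cup S_m$. We may assume that $A$ is a center in every eligible net. Call an eligible net *best* if it is generic and $A$ grazes no more corners in it than in any other eligible net. A best net exists by Lemma 3.2.

Consider any best net and any grazed corner $d$. Let $dx$ be the other cut that bounds the straight angle. If $x$ is a corner but not a center, the line has type (i). Otherwise, Steps 1–4 show that $x$ is a bare tripod. The modifications in Steps 1–3 keep all links, remove the straight angle at $d$, and create no grazed corner, so each gives a contradiction.

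**Step 1: $x$ is not a center.** Suppose that it is. If no cut ends in the interior of $dA$ or $dx$ from the side of the straight angle, then the cell with that angle contains both $A$ and $x$. Split it by a generic cut from $d$.

Otherwise, such a cut ends at a point $p$ inside $dB$, where $B\in\{A,x\}$. Choose $p'$ on it very near $p$. Add the cuts $dp'$ and $Bp'$, and delete everything inside the thin triangle $dp'B$. This triangle becomes a cell containing $B$. The neighboring cells are only trimmed and keep their centers.

**Step 2: $x$ is not a T-point.** Otherwise, turn $dx$ slightly into the straight angle.

**Step 3: the junction $x$ is a tripod.** Each straight angle bounded by one of its three cuts lies in an open half-plane bounded by the line of that cut. If these half-planes have a common point, move $x$ slightly towards it. All these straight angles decrease, so Lemma 3.3 applies.

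Any two of the half-planes meet, since their lines are different. Since the cuts form a Y, three of them fail to meet only if they all lie to the left, or all to the right, of the cuts directed away from $x$. This is the definition of a tripod. We number it so that $D_1=d$.

**Step 4: the tripod is bare.** Suppose that a center $B$ lies on $\gamma_i$. The line of a chain edge through $B$ meets the two legs in points $a$ and $b$. Clear the funnel $axb$, and draw $ab$ and $Bx$. Both new cells contain $B$.

If $Bx$ is opposite to a leg, merge the two into a link. Otherwise, $Bx$ forms a Y with two of the legs, and we prescribe this Y. Then make the net generic.

No grazed corner is created, since $A$ lies outside the triangle $D_1D_2D_3$, which contains the two new cells and the legs. So the net is again best, and $d$ is still grazed. But the cut opposite to $dA$ now ends at a center, at a T-point, or at a junction with a center among its sources. This contradicts Steps 1–3.

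**Step 5: the line has type (ii).** By Lemma 3.4(b), $A\in L_1$. Clearing $\Phi_i$ shows that the centers in $L_i$ are feasible for $L_i$, with a wall from $D_i$ at angle $\beta_i$.

Suppose that $L_i$ does not contain the base. Let $\mathcal B_i\subseteq S_m$ be the set that Theorem 3.1 provides for $L_i$. If the present centers in $L_i$ are optimal for $L_i$, then $\omega(\mathcal B_i)\le\beta_i$ by (O1). If they are not, add $D_i$ to $\mathcal B_i$, which makes its opening $0$. In both cases, Lemma 3.5 applies without increasing the number of centers, and gives an eligible net.

If $L_1$ did not contain the base, then $A$ would not be the end of the witness link, so $A\notin S_m$. The exchange in $L_1$ would then remove $A$. Thus $L_1$ contains the base, and $L_2$ and $L_3$ do not.

Suppose that $\omega(\mathcal B_i)<\beta_i$ for $i=2$ or $3$. Perform the exchange, which leaves $R_1$ and hence the grazed corners unchanged. Then make the net generic, keeping the three legs. We obtain a best net in which $x$ is not a bare tripod, contrary to Steps 3 and 4.

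Hence $\omega(\mathcal B_i)=\beta_i>0$. So $D_i$ was not added, and $\beta_i=\alpha(D_i,E_i)$. ∎

*Proof of Theorem 3.1.* We use induction on $m$. Among optimal sets with opening $\alpha=\alpha(D,E)$, take one with the fewest centers outside $S_m$. Suppose that it has such a center, and let $\mathcal A_0$ be the set of its other centers outside $S_m$.

Let $\Omega$ be the set of points $A\in R$ for which $S_m\cup\mathcal A_0\cup\{A\}$ contains an optimal set with opening $\alpha$. By our choice, every such optimal set contains $A$, and $A\notin S_m$. The set $\Omega$ is non-empty, and it is compact by Lemma 2.6. Let $A$ be its lexicographically largest point.

Lemma 3.6 gives a generic net in which all blocking lines of $A$ belong to $\mathcal L_m$. Since $A\notin S_m$, there is at most one. So $A$ can move in both directions along some line. If this changes the angle of the witness link, one direction gives an opening below $\alpha$. Otherwise, both directions stay in $\Omega$, and one of them increases $A$ lexicographically. Both outcomes are impossible. ∎

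### 3.4 Bit Complexity

Write a rational point or line in coprime integer homogeneous coordinates. Its *height* $h$ is $1$ plus the binary logarithm of their largest absolute value. The line through two points, and the intersection of two lines, are given by a cross product. Their height is therefore at most the sum of the two heights. The heights of the corners of $P$ sum to $O(K)$.

**Lemma 3.7.** *Every line $\rho(D,E)$, and hence every point of $S_n$, has height $O(K)$.*

*Proof.* Let $R$ be the pocket, and abbreviate $\rho=\rho(D,E)$ and $\alpha=\alpha(D,E)$. A corner of a pocket is *inner* if it is not an end of the base.

Unless $\rho$ passes through two corners of $R$, we have $0<\alpha<\pi$ and a witness link $DA$, where $A$ is a center but not a corner. Apply Lemma 3.6. As the witness is retained, $A$ remains a center. It cannot move in both directions along a line other than $\rho$, since one direction would reduce the opening. So either $\rho$ is a blocking line, or $\rho$ joins $D$ to the intersection of two blocking lines. Fix these one or two lines.

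A line of type (i) *uses* the two corners that define it. A line of type (ii) uses the corner $D_1$ and the pockets $L_2$ and $L_3$. Counting with multiplicity,

$$h(\rho)\le h(D)+\sum_{v\text{ used}}h(v)+\sum_{L_i\text{ used}}h(\rho(D_i,E_i)).\tag{1}$$

We claim that an inner corner of a used pocket is not itself used and lies in no other used pocket. This is clear for a single line. So let one line have type (ii), with tripod $x$, and consider the other. Inner corners of $L_2$ and $L_3$ lie outside $R_1$. An edge of $R$ containing $A$ lies in $R_1$. A grazed corner $d'\ne D_1$ lies in $R_1$ and differs from $D_2$, where $R_1$ has an angle below $\pi$. So the cut $d'x'$ opposite to $d'A$ also lies in $R_1$. This settles type (i).

If $x'$ is a second tripod, it lies in the interior of $R_1$, and all its legs lie in $R_1$. Hence $R_2\cup R_3$ lies in a single sector of $x'$. By symmetry, $x$ lies in the interior of the first sector of $x'$, so that is the sector in question. The four used pockets therefore have disjoint interiors, and the claim follows.

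Call $(D,E)$ *tight* if $0<\alpha<\pi$ and the angles of $R$ at $D$ and $E$ are less than $\alpha+\pi$ and $\pi$, respectively. Bases of used pockets are tight by Lemma 3.4(b). For tight pairs, we prove by induction that

$$h(\rho)\le 3h(D)+3h(E)+14\sum_{v\text{ inner}}h(v).\tag{2}$$

This is clear if $\rho$ passes through two corners of $R$. Otherwise, all angles between consecutive links at $D$ and $E$ are below $\pi$. By Lemma 3.4(c), neither $D$ nor $E$ belongs to a used pocket.

Substitute (2) for the used pockets in (1). The coefficients of $h(D)$ and $h(E)$ are at most $3$. An inner corner of a used pocket has coefficient $14$, by the claim. Any other corner has coefficient at most $2+4\cdot3=14$. This proves (2).

For an arbitrary pair, (1) has at most nine terms, and each is now known to be $O(K)$. ∎

## 4 Positions of the Other Steiner Points

In this section the centers are fixed. We use only Sections 2.1 and 2.2.

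**Theorem 4.1.** *Let $\mathcal A$ be optimal for $R$, and let $W$ be a set of non-crossing walls between anchors in a tiling for $\mathcal A$. There is a net for $\mathcal A$ whose links cover $W$ and in which*

1. *every center is a corner or is linked to a corner;*
2. *every tip lies on two non-parallel pinned cuts.*

*In particular, this net has $O(n^4)$ vertices.*

We need one more form of clearing. Let $A$ be a center, $z$ an anchor, and $x$ a point that is not an anchor. Suppose that $Ax$ and $xz$ lie in non-parallel cuts, and that no cut passes through $x$ into the angle $Axz$. Let $y$ be the first point from $x$ to $z$ for which $Ay$ contains an anchor other than $A$. Then the funnel $axb$ with $a=A$ and $b=y$ is empty.

To *sweep from $Ax$ towards $z$*, clear this funnel and draw $Ay$. The triangle becomes a cell containing $A$, and all new cuts are pinned.

*Proof of Theorem 4.1.* We consider radial nets whose links cover $W$. They exist by Lemma 2.2.

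**Property 1.** Take such a net with the most links, and suppose that a center $A$ violates Property 1. Call a cell *lonely* if $A$ is its only center. Split all lonely cells into triangles with apex $A$. No lonely cell contains a corner, since we could link $A$ to it.

Consider a lonely triangle $Axx'$. Its side $xx'$ lies in a cut. Name its ends so that $x'$ lies between $x$ and an anchor $z$ of this cut. Sweep from $Ax$ towards $z$. The new cell contains the triangle and an anchor linked to $A$. By maximality this link is not new, so that anchor is a center.

Other cells are only trimmed along a line through $A$, and they keep their centers. So there are fewer lonely cells, and they are still triangles with apex $A$. Repeating the step removes them all. Then $\mathcal A\setminus\{A\}$ is feasible, a contradiction.

**Property 2.** Among the nets with Property 1, minimize the number of free cuts. Subject to this, minimize the number of cuts that end in the interior of a free cut. The following three moves keep the links and keep the net radial.

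*No free cut is spare.* Otherwise, turn it, sliding its tip towards an anchor of a supporting cut until it first contains a second anchor. By Lemma 2.5, this reduces the number of free cuts. Hence each free cut belongs to the Y of a junction.

*No Y has two free cuts.* Suppose that a Y consists of free cuts $A_1x$ and $A_2x$ and a cut $zx$. Let $y$ be the first point from $x$ to $z$ for which $A_1y$ or $A_2y$ contains a second anchor. Clear the funnels $A_1xy$ and $A_2xy$, and draw $A_1y$ and $A_2y$. Delete $A_1x$, $A_2x$ and the portion $xy$ of $zx$.

The point $x$ lies inside the triangle $A_1yA_2$. So this leaves a gap with apex $y$ and chain $A_1xA_2$, which we fill. We have removed two free cuts and added at most one, a contradiction.

*No cut ends in the interior of a free cut $Ax$.* Otherwise, sweep from $Ax$ along the cut of its Y on that side, which is pinned. The offending cut no longer reaches $Ax$, and no new tip lies in the interior of a free cut. This contradicts our choice of net.

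Thus both cuts at a T-point are pinned, and so are two cuts of each Y. This proves Property 2. As there are $O(n)$ anchors, there are $O(n^4)$ possible tips. ∎

## 5 Algorithm

### 5.1 Dynamic Program

Let $R$ be a pocket with base $DE$. Let $S$ be a set of $O(n^6)$ points that contains the corners of $R$. Let $X$ be the set of intersections of two distinct lines that each pass through two points of $S$. Then $S\subseteq X$ and $|X|=O(n^{24})$.

Optionally, we specify a point $B\in S$ with $DB\subseteq R$. A tiling is *acceptable* if its centers lie in $S$ and, when $B$ is specified, $B$ is a center and $DB$ is a wall.

**Theorem 5.1.** *With $O(n^{73})$ arithmetic operations, we can either report failure or find an acceptable tiling by triangles with vertices in $X$. If some acceptable tiling has an optimal set of centers, we find one that does.*

*Proof.* Number the corners $v_1,\dots,v_m$ counterclockwise, so that the base is $v_mv_1$. A *label* is a sequence of one of the forms

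$$(v),\qquad (v,A),\qquad (v,x),\qquad (v,A,x).$$

Here $v$ is a corner, which may be *marked* or unmarked, $A\in S$ is marked, and $x\in X$ is unmarked. A label describes a route from a corner to its last entry, which is its *position*. Marks indicate centers.

A *step* appends an entry to a label, deletes its last entry, or passes from $(v_i)$ to $(v_{i+1})$ with any marks. It costs $1$ if it introduces a marked entry at a point other than $B$, and $0$ otherwise.

A label is *short* if it has length one or its last entry is marked. An ordered triple of labels is *admissible* in either of two cases:

- Its positions are collinear, and one label is short.
- Its positions form a counterclockwise triangle, and one label ends in a marked entry. If $B$ is specified, the interior of the triangle must also avoid $DB$.

Let $f_0(\lambda,\nu)$ be the cost of the step from $\lambda$ to $\nu$, or $\infty$ if there is none. Define

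$$f_{t+1}(\lambda,\nu)=\min\Bigl\{f_t(\lambda,\nu),\ \min_{(\lambda,\mu,\nu)\text{ admissible}}\bigl(f_t(\lambda,\mu)+f_t(\mu,\nu)\bigr)\Bigr\}.$$

Run $t=cn^4$ rounds, for a sufficiently large constant $c$. Minimize $f_t((v_1),(v_m))$ over the marks of these two corners, also charging for the mark of $v_1$ as in a step. Add $1$ if $B$ is specified. If the value is finite, return the non-degenerate triangles used to obtain it. The centers are their marked vertices, together with $B$.

**Soundness.** Unfolding the recurrence gives a sequence of steps from $(v_1)$ to $(v_m)$ and a collection of triangles. By induction, the oriented boundaries of the triangles sum to the path traced by the positions, closed by $v_mv_1$. Each appended entry is later deleted, and these two steps trace the same segment in opposite directions. So the sum is $\partial R$.

Compare winding numbers at a generic point. Collinear triples contribute nothing, and all other triangles are counterclockwise. Hence the point lies in exactly one triangle if it is in $R$, and in none otherwise. The triangles therefore form an acceptable tiling. Every marked point has been paid for, so the number of centers is at most the computed value.

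**Completeness.** Suppose that an acceptable tiling has an optimal set of centers. Apply Theorem 4.1, keeping the wall $DB$ if it is specified. We turn the net into an abstract triangulated disk, in which parallel edges are allowed and different vertices may have the same position.

Choose one link to a corner for each center in the interior of $R$. Call these links and the edges of $R$ *tracks*. If a track is subdivided by vertices, replace it by a single edge together with a copy of the subdivided path on each side that faces $R$. Cells and cuts attach to the copy on their own side.

Each new face has collinear positions and contains a corner. Triangulate it from that corner. Triangulate each cell from one of its centers, allowing collinear triangles. The resulting disk has $O(n^4)$ triangles, and its boundary cycle is $v_1,\dots,v_m$.

Every center that is not a corner is now adjacent to a corner, which we make its parent. Every vertex that is not an anchor is adjacent to a center, which we make its parent. This gives a spanning forest rooted at the corners. Label each vertex by its path from the root, marking the centers.

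Cut the disk open along the forest. The result is a triangulated polygon with no interior vertex. Its boundary from $v_1$ to $v_m$ is a sequence of steps that introduces each vertex other than $v_1$ exactly once. Each triangle, read in boundary order, is admissible. The recurrence assembles this triangulation within $O(n^4)$ rounds, so the computed value is at most the number of centers.

**Running time.** There are $O(n^{31})$ labels, of which $O(n^7)$ are short. So a round examines $O(n^{69})$ triples, with $O(1)$ operations each. We recover the triangles by following back-pointers and visiting each table entry at most once. ∎

### 5.2 Finding Star Centers & Full Algorithm

*Proof of Theorem 1.1.* Process the $O(n^2)$ pockets in order of increasing size. For a pocket $R$ with $m$ corners, do the following.

1. Construct $S=S_m$ from the lines $\rho$ of the smaller pockets.
2. Run the dynamic program without specifying $B$. By Theorems 3.1 and 5.1, it finds a tiling with the optimal number $k$ of centers.
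3. For each ordering $(D,E)$ of the base such that the angle at $E$ is below $\pi$, run it for every $B\in S$ with $DB\subseteq R$ and $\angle EDB<\pi$. Record the least such angle for which it returns $k$ centers. If there is none, or if the angle at $E$ is at least $\pi$, record $\pi$.

The recorded angle is at least $\alpha(D,E)$, since every returned tiling is acceptable. It is at most $\alpha(D,E)$ by Theorems 3.1 and 5.1. So we obtain $\rho(D,E)$ exactly. Angles are represented by directions and compared by determinants.

The last pocket is $P$. Lemma 2.1 converts its tiling into a minimum star partition with simple pieces.

There are $O(n^2\cdot n^6)$ runs of the dynamic program, which take $O(n^{81})$ operations in total. This dominates the other work, including the conversion of the $O(|S||X|^2)=O(n^{54})$ triangles.

By Lemma 3.7, the points of $S_n$ have $O(K)$ bits, and so do those of $X$. Each Steiner point of the output is the intersection of two lines, each of which passes through two points of $X$ or bisects two centers. It therefore has $O(K)$ bits as well. ∎

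## Appendix A. Existence of Extreme Solutions

*Proof of Lemma 2.6.* Pass to a subsequence along which $\omega(\mathcal A_j)$ tends to its lower limit. If this limit is below $\pi$, choose for each large $j$ a center $B_j$ and a wall $DB_j$ that realize the opening.

By Theorem 4.1, each $\mathcal A_j$ has a tiling by $O(n^4)$ triangles that keeps this wall, with a center among the vertices of each triangle. Pass to a further subsequence on which the number of triangles is constant and their vertices and the points $B_j$ converge.

The non-degenerate limit triangles lie in $R$, have disjoint interiors, and have total area equal to that of $R$. So they tile $R$. Each has a point of $\mathcal A$ as a vertex, so $\mathcal A$ is feasible. It has no more points than $\mathcal A_j$, so it is optimal.

Finally, let $B=\lim B_j$. If $DB$ met the interior of a limit triangle, then $DB_j$ would meet the interior of the corresponding triangle for large $j$. So $DB$ is a wall. Either $B=D$ or $\angle EDB=\lim\angle EDB_j$, and in both cases the bound on $\omega(\mathcal A)$ follows. ∎
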